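\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\first}{first}
\newcommand{\PM}{\mathsf{PM}}

\title{A Simple Data Structure for Partial Match\\ from Sampling and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andoni, Jiang and Weinstein (STOC'25) showed that Partial Match queries with $c\log n$ wildcards, over $n$ points in dimension up to $n^{0.1}$, can be answered in expected time $n^{1-1/O(c\log^2 c)}$ using space $O(n^{1.1})$. Their proof simulates a recursive Unambiguous Arthur--Merlin protocol.

We give a short, self-contained proof that uses no communication complexity and improves the query time to $n^{1-1/O(c\log c)}$. The data structure consists of one random sample and a collection of sorted copies of the dataset. The analysis rests on one observation: every point that a query has to test either matches a longer prefix of the query than the best sampled point does, or exposes many new wildcard positions. A union bound shows that few such points remain once the sample contains none.
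\end{abstract}

\tableofcontents

\section{Introduction}

Searching a collection of strings for a pattern with unspecified positions is a classical problem in information retrieval \cite{Riv76}. We consider patterns in which the number of such positions is bounded.

\begin{definition}[Partial Match]
A point $x\in\{0,1\}^d$ \emph{matches} a query $y\in\{0,1,\star\}^d$ if $x_i=y_i$ whenever $y_i\ne\star$. The problem $\PM_{n,d,w}$ is to store a dataset $X$ of $n$ points so that the matches of any query with at most $w$ stars can be listed quickly. We write $n_y$ for the number of matches of $y$.
\end{definition}

\paragraph{Problem Status.}
Trying all fillings of the stars takes $2^w$ lookups, and the index of Cole, Gottlieb and Lewenstein \cite{CGL04} also pays a factor $2^w$. For $w=c\log n$ and $c\ge1$ this factor is at least $n$. When the \emph{dimension} is $c\log n$, Chan \cite{Chan17} achieves near-linear space and expected query time $n^{1-1/O(c\log c)}$, and Gajulapalli, Golovnev, King and Saraogi \cite{GGKS26} recently matched these bounds deterministically.

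Andoni, Jiang and Weinstein \cite{AJW25} obtained sublinear query time when only the \emph{number of stars} is $c\log n$. Their main theorem \cite[Theorems 1.2 and 5.1]{AJW25} states that for $1<c\le\frac{\log n}{10(\log\log n)^4}$ and $d\le n^{0.1}$, one can achieve space $O(n^{1.1})$, preprocessing time $O(n^{2.1}d)$, and expected query time
\begin{equation}\label{eq:ajw}
O\big(n^{1-1/\Theta(c\log^2c)}+n_y\big).
\end{equation}

\subsection{Our results}

We give an elementary proof of this theorem, in a stronger form.\footnote{For $c$ close to $1$, the factor $\log c$ in all these bounds has to be read as $\log(2c)$. Our formal statement uses the latter.}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For $w\le c\log n$, and throughout the above range of $c$ and $d$, there is a data structure for $\PM_{n,d,w}$ with space $O(n^{1.1})$, preprocessing time $O(n^{1.05}d)$, and expected query time $O(n^{1-1/\Theta(c\log c)}+n_y)$.
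\end{theorem}

This saves a factor $\log c$ in the exponent of \eqref{eq:ajw}, so the bound for $c\log n$ wildcards now equals Chan's bound for dimension $c\log n$. The answers are always correct. Moreover, with high probability the time bound holds for all queries at once, so the queries may be chosen adaptively.

\subsection{Technical Overview}

\paragraph{Step 1 (Subset queries).}
Suppose first that $y\in\{0,\star\}^d$, and let $S$ be its set of stars. Viewing points as sets, we want all $x\subseteq S$. Imagine that some $U\subseteq S$ had been known at preprocessing time. We could then file each $x$ under the $k$ smallest elements of $x\setminus U$, or under all of $x\setminus U$ if it has fewer. The query would look up every subset of $S\setminus U$ of size at most $k$.

A point found under fewer than $k$ elements is a match. A point found under exactly $k$ elements has to be tested. However, \emph{whether or not it is a match}, it exhibits $k$ stars outside $U$. If there are many more than $n/m$ such points, then a random sample of $m$ points contains one, and we can use it to enlarge $U$. Starting from $U=\emptyset$, this happens at most $w/k$ times. Hence only about $m^{w/k}$ sets $U$ can arise, and we prepare for all of them in advance.

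The space is about $n\,m^{w/k}$ and the query time is about $\binom wk+n/m$. The theorem corresponds to $k\approx\log n/\log c$ and $m=n^{\Theta(k/w)}$.

\paragraph{Step 2 (General queries).}
For general $y$ we replace each $x$ by $x\oplus p$, where $p$ is the sampled point that matches the longest prefix of $y$. Within that prefix, the query becomes a subset query and Step 1 applies. Only about $n/m$ points match a longer prefix than $p$ does, and we can afford to test those as well.

\subsection{Further Discussion and Related Work}

\paragraph{Comparison with the original proof.}
Enlarging a known part of one party's set with samples from the other party's distribution is the idea of the disjointness protocol of Babai, Frankl and Simon \cite{BFS86}. From \cite{AJW25} we take its application to sparse partial match, the shift by a sampled point, and the enumeration of small subsets of the stars, which appears there as Merlin's advice.

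Our contribution is to work with \emph{prefixes}. In \cite{AJW25}, a sampled point is used only if it nearly matches the entire query. When no sampled point does, the protocol passes to a random half of the coordinates and recurses, and this occurs in each of two nested protocols. We use a sampled point as soon as its first $k$ new differences from $p$ are stars, whatever its later coordinates are. This removes the near-matches and both halving recursions. Binary search takes the place of the equality protocol, its soundness analysis, and the simulation theorem. The general framework and the lower bounds of \cite{AJW25} are separate results, which we neither use nor reprove.

\paragraph{Other related work.}
Data-dependent structures for partial match go back at least to Charikar, Indyk and Panigrahy \cite{CIP02}. The simple construction of \cite{GGKS26} also balances enumerating small sets against discarding many coordinates. Its tables are indexed by subsets of all $d$ coordinates, so its bounds depend on $d$ rather than $w$. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST26} use unions of sampled sets in a short proof of the $O(\sqrt{d\log(1/\epsilon)})$ communication bound for disjointness under product distributions. That protocol depends on $d$ too, and it can reject disjoint pairs, which here would mean missing matches. Our two auxiliary arguments are standard: Lemma~\ref{lem:test} searches sorted suffixes as in \cite{MM93}, and Lemma~\ref{lem:sample} is the $\epsilon$-net argument \cite{HW87} for a finite family of sets.

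\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and shows how to test a single point. Section~\ref{sec:useful} contains the two main lemmas. Section~\ref{sec:ds} builds the data structure, and Section~\ref{sec:main} chooses its parameters.

\section{Preliminary}\label{sec:prelim}

\paragraph{Notations.}
We write $[d]=\{1,\dots,d\}$, and $\log$ is in base $2$. We identify a binary string with its set of ones, so $x\oplus p$ is the set of coordinates where $x$ and $p$ differ. For $T\subseteq[d]$, let $\first_k(T)$ be the set of the $k$ smallest elements of $T$, or $T$ itself if $|T|<k$.

Given a query $y$, we define
\[
S=\{i: y_i=\star\},\qquad \mu(x)=\min\{i\in[d]\setminus S: x_i\ne y_i\}.
\]
Thus $|S|\le w$, and $\mu(x)$ is the position of the first mismatch of $x$. We set $\mu(x)=\infty$ if $x$ matches $y$.

\paragraph{Model.}
We use a word RAM with $\Theta(\log n)$-bit words and measure space in words. The dataset is stored once, and all other arrays and the output refer to points by index. We assume $w\ge1$.

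\paragraph{Testing a single point.}
Since $d$ may be polynomial in $n$, we cannot afford to read every point that we test.

\begin{lemma}[Fast testing]\label{lem:test}
We can preprocess $X$ in time and space $O(nd)$ so that, after spending $O(d\log n)$ time on a query $y$, we can decide for any given $x\in X$ in time $O(w)$ whether it matches $y$.
\end{lemma}
\begin{proof}
For each $a\in[d]$, store $X$ sorted by the suffix $x_a\cdots x_d$, together with the rank of every point in this order. One right-to-left radix sort produces all $d$ orders in time $O(nd)$.

The set $[d]\setminus S$ consists of at most $w+1$ maximal runs $\{a,\dots,b\}$. The points that agree with $y$ on such a run form an interval of the $a$-th order, which binary search finds in time $O((b-a+1)\log n)$. A point matches $y$ if and only if, for each run, its rank lies in the corresponding interval.
\end{proof}

\section{Buckets and Useful Points}\label{sec:useful}

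Fix an integer $k\ge1$. A \emph{state} for a query $y$ is a pair $(p,U)$ with $p\in X$ and $U\subseteq S$.

\begin{definition}[Useful points]\label{def:useful}
A point $x\in X$ is \emph{useful} for the query $y$ and the state $(p,U)$ if at least one of the following holds:
\begin{itemize}
\item[(A)] $\mu(x)>\mu(p)$;
\item[(B)] the set $\first_k\big((x\oplus p)\setminus U\big)$ has size $k$ and is contained in $S$.
\end{itemize}
\end{definition}

\subsection{Only useful points need to be tested}

Fix a query $y$ and a state $(p,U)$. For each $D\subseteq S\setminus U$ with $|D|\le k$, let $z^D\in\{0,1\}^d$ be the string that agrees with $y$ outside $S$ and with $p\oplus D$ on $S$. Define
\[
\ell_D=\begin{cases} d&\text{if }|D|<k,\\ \max D&\text{if }|D|=k,\end{cases}
\qquad
X_D=\big\{x\in X: x\text{ agrees with }z^D\text{ on }[\ell_D]\setminus U\big\}.
\]
We call the sets $X_D$ \emph{buckets}. If $X$ is sorted lexicographically, ignoring the coordinates in $U$, then each bucket is an interval of that order.

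\begin{lemma}[Buckets]\label{lem:bucket}
The buckets have the following properties:
\begin{enumerate}
\item They are pairwise disjoint, and every match of $y$ lies in one of them.
\item If $|D|<k$, then every point of $X_D$ matches $y$.
\item If $|D|=k$, then every point of $X_D$ is useful.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $U\subseteq S$, the set $[\ell_D]\setminus U$ is the union of $[\ell_D]\cap(S\setminus U)$ and $[\ell_D]\setminus S$. A point $x$ agrees with $z^D$ on the first part exactly when $D=\first_k\big((x\oplus p)\cap(S\setminus U)\big)$. It agrees with $z^D$ on the second part exactly when $\mu(x)>\ell_D$.

The first condition holds for exactly one $D$, and the second always holds for a match. This proves Part 1. If $|D|<k$, the second condition reads $\mu(x)>d$, which proves Part 2.

For Part 3, let $|D|=k$ and $x\in X_D$. If $\mu(p)\le\ell_D$, then $\mu(x)>\mu(p)$, so (A) holds. Otherwise both $x$ and $p$ agree with $y$, and hence with each other, on $[\ell_D]\setminus S$. Their differences within $[\ell_D]\setminus U$ are then exactly the $k$ elements of $D$. Therefore $\first_k((x\oplus p)\setminus U)=D\subseteq S$, so (B) holds.
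\end{proof}

\subsection{A random sample hits every large set of useful points}

\begin{lemma}[Sampling]\label{lem:sample}
Let $R$ consist of $m$ independent uniform samples from $X$. With probability at least $1-1/n$, the following holds for every query and every state for it: if no point of $R$ is useful, then the number of useful points is at most
\[
\tau=\frac nm\,\ln\big(n^2(2d+2)^{w+1}\big).
\]
\end{lemma}
\begin{proof}
Condition (A) holds exactly when $\mu(p)$ is finite and is the first coordinate outside $S$ where $x$ differs from $p$. So the set of useful points is determined by the tuple $(p,S,U,\mu(p))$. Over all queries and states, it therefore ranges over a family that does not depend on $R$ and has size at most
\[
n\cdot(d+1)^w\cdot2^w\cdot(d+1)\le n(2d+2)^{w+1}.
\]
The sample misses a fixed set of more than $\tau$ points with probability at most $e^{-\tau m/n}=n^{-2}(2d+2)^{-(w+1)}$. A union bound over the family finishes the proof.
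\end{proof}

\section{From a Sample to a Data Structure}\label{sec:ds}

A query will move to a state in which no sampled point is useful, and then read the buckets of that state.

\begin{theorem}[Time-space tradeoff]\label{thm:tradeoff}
Let $d\le n$, let $1\le k\le w$ and $2\le m\le n$ be integers, and let $L=1+\lfloor w/k\rfloor$. There is a data structure for $\PM_{n,d,w}$ with the following guarantees:
\begin{itemize}
\item {\bf Preprocess:} It uses space $O(nd+nm^L)$ and is built in time $O(nd\,m^L)$.
\item {\bf Query:} It always reports exactly the matches of $y$. The query time is
\[
O\Big(\big(Lm+(ew/k)^k\big)\,d\log n+\frac nm\,w^2\log n+n_y\Big).
\]
This bound holds in expectation, and with probability at least $1-1/n$ it holds for all queries simultaneously.
\end{itemize}
\end{theorem}
\begin{proof}
{\bf Preprocess:} Build the structure of Lemma~\ref{lem:test}, and draw $R$ as in Lemma~\ref{lem:sample}. Then build a tree as follows.
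\begin{enumerate}
\item The root has a child labeled $(p,\emptyset)$ for each $p\in R$.
\item A node labeled $(p,U)$ with $|U|+k\le w$ has a child for each $r\in R$ such that $\Delta=\first_k((r\oplus p)\setminus U)$ has size $k$. This child is labeled $(p,U\cup\Delta)$.
\item A node labeled $(p,U)$ stores pointers to its children, and an array of $X$ sorted lexicographically, ignoring the coordinates in $U$.
\end{enumerate}

\noindent{\bf Query:} Given $y$, do the following, keeping track of the label of the current node.
\begin{enumerate}
\item Choose $p\in R$ maximizing $\mu(p)$, and go to the child $(p,\emptyset)$ of the root.
\item While some $r\in R$ satisfies condition (B) for the current label $(p,U)$, go to the child for $r$.
\item For each $D\subseteq S\setminus U$ with $|D|\le k$, locate $X_D$ by binary search in the array of the current node. If $|D|<k$, report all its points. If $|D|=k$, test its points using Lemma~\ref{lem:test} and report those that match.
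\end{enumerate}

\noindent{\bf Correctness:} Each move in Step 2 adds $k$ new elements of $S$ to $U$. Hence $U\subseteq S$ throughout, and the required child exists because $|U|+k\le|S|\le w$. There are at most $L-1$ moves. By Parts 1 and 2 of Lemma~\ref{lem:bucket}, Step 3 reports every match once and reports nothing else.

\medskip
\noindent{\bf Space and preprocessing time:} A node at depth $i\ge1$ has $|U|=(i-1)k\le w$. So the tree has depth at most $L$, and it has at most $2m^L$ nodes. Each node occupies $O(n+m)=O(n)$ words. Its array and the labels of its children are computed in time $O(nd)$, using radix sort for the array. Lemma~\ref{lem:test} adds $O(nd)$ to both bounds.

\medskip
\noindent{\bf Query time:} Steps 1 and 2 scan $R$ at most $L+1$ times, in total time $O(Lmd)$. Step 3 locates at most $\sum_{i\le k}\binom wi\le(ew/k)^k$ buckets, each in time $O(d\log n)$. Preparing the test of Lemma~\ref{lem:test} takes time $O(d\log n)$, and reporting takes time $O(n_y)$.

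It remains to count the tests, which cost $O(w)$ each. By Parts 1 and 3 of Lemma~\ref{lem:bucket}, only useful points are tested, and each at most once. In the final state, no point of $R$ satisfies (A), by the choice of $p$, and none satisfies (B), because Step 2 has ended. So on the event of Lemma~\ref{lem:sample}, every query makes at most $\tau=O(\frac nm w\log n)$ tests. That event fails with probability at most $1/n$, and there are never more than $n$ tests. Hence the expected number of tests is at most $\tau+1$.
\end{proof}

\section{Data structure for partial match with \texorpdfstring{$c\log n$}{c log n} wildcards}\label{sec:main}

\begin{theorem}[Partial match with $c\log n$ wildcards]\label{thm:main}
Let $n$ be sufficiently large, let $1\le c\le\frac{\log n}{(\log\log n)^3}$, and let $d\le n^{0.1}$. There is a data structure for partial match with up to $c\log n$ wildcards with the following guarantees, in which all hidden constants are absolute:
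\begin{itemize}
\item {\bf Preprocess:} It uses space $O(n^{1.1})$ and is built in time $O(n^{1.05}d)$.
\item {\bf Query:} It always reports exactly the matches of $y$. The query time is
\[
O\Big(n^{1-\frac{1}{2000\,c\log(2c)}}+n_y\Big).
\]
This bound holds in expectation, and with probability at least $1-1/n$ it holds for all queries simultaneously.
\end{itemize}
\end{theorem}
\begin{proof}
Let $g=\log(2c)$, $\kappa=\frac{\log n}{20g}$ and $\alpha=\frac1{2000cg}$. We apply Theorem~\ref{thm:tradeoff} with
\[
w=\lfloor c\log n\rfloor,\qquad k=\lfloor\kappa\rfloor,\qquad m=\lfloor n^{2\alpha}\rfloor.
\]
For large $n$ we have $1\le g\le\log\log n$, and so $cg\le\log n/(\log\log n)^2$. It follows that $\kappa\ge1$ and
\begin{equation}\label{eq:polylog}
n^\alpha\ge2^{(\log\log n)^2/2000}\ge\log^5n.
\end{equation}
In particular, $1\le k\le w$ and $2\le m\le n$.

\medskip
\noindent{\bf Space and preprocessing time:} Since $k\ge\kappa/2$, we have $L\le1+40cg\le41cg$, and hence $m^L\le n^{0.041}$. The space is $O(nd+n^{1.041})=O(n^{1.1})$, and the preprocessing time is $O(n^{1.041}d)$.

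\medskip
\noindent{\bf Query time:} The function $t\mapsto((ec\log n)/t)^t$ is increasing for $0<t\le c\log n$. Also, $20ecg=10e\cdot2^g\cdot g\le2^{5+2g}\le2^{7g}$. Therefore
\[
(ew/k)^k\le\Big(\frac{ec\log n}{\kappa}\Big)^{\kappa}=(20ecg)^\kappa\le2^{7g\kappa}=n^{0.35}.
\]
Since $Lm=O(n^{0.001}\log n)$, the first term in the query time of Theorem~\ref{thm:tradeoff} is $O(n^{0.45}\log n)$. Since $w\le\log^2n$, the second term is $O(n^{1-2\alpha}\log^5n)$, which is $O(n^{1-\alpha})$ by \eqref{eq:polylog}. The total is $O(n^{1-\alpha}+n_y)$.
\end{proof}

To count the matches, or to decide whether one exists, the query can add up the lengths of the buckets with $|D|<k$ instead of listing them. This removes the term $n_y$.

\end{document}
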